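\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Long paths to stable marriages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In an uncoordinated marriage market, a randomly chosen blocking pair gets married, and this is repeated until the matching is stable. The process is known to end with probability one, and to need $2^{\Omega(n)}$ steps on specially constructed markets with $n$ men and $n$ women. How long does it take on an ordinary market?

We answer this question for uniformly random preferences: it takes $n^{\Theta(n)}$ steps. The lower bound holds when the process starts from the empty matching, from a random matching, or from a stable matching in which a constant fraction of the couples has been dissolved. The upper bound holds for all preferences, so the worst case is $n^{\Theta(n)}$ as well. We also determine the time needed for approximate stability. For small $\delta$, the fraction of blocking pairs first drops to $\delta$ after $\min\{n,1/\delta\}^{\Theta(n)}$ steps.
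\end{abstract}

\section{Introduction}

Many two-sided markets have no clearing house. Their outcome is nevertheless often predicted to be stable, on the grounds that two agents who prefer each other to their partners will eventually meet. The value of this prediction depends on how many meetings it takes. We determine this number, up to a constant factor in the exponent, for almost all markets.

\subsection{Stability in random markets}

A \emph{marriage market} consists of $n$ men and $n$ women, each of whom ranks all agents of the other side and prefers any of them to being single. A man and a woman \emph{block} a matching if both prefer each other to their present situation. A matching without blocking pairs is \emph{stable}. Gale and Shapley~\cite{GS} proved that a stable matching always exists. The fraction of the $n^2$ pairs that block is a common measure of instability~\cite{EH}.

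The standard model for average-case questions is the \emph{random market}, in which all preference lists are independent and uniformly distributed~\cite{Knuth,Pittel}. Such markets are easy for a central authority: the Gale-Shapley algorithm makes only $O(n\log n)$ proposals in expectation~\cite{Wilson}.

\subsection{Convergence time without coordination}

In a \emph{better response step}, a blocking pair marries and their former partners become single. Knuth~\cite{Knuth} observed that satisfying blocking pairs can lead to a cycle. Roth and Vande Vate~\cite{RV} showed that some sequence of steps leads from any matching to a stable one. Consequently, random steps reach stability with probability one. This was extended to roommates markets that have a stable matching by Diamantoudi, Miyagawa and Xue~\cite{DMX}, and to allocations by Cseh and Skutella~\cite{CS}.

Less is known about the speed of convergence. Ackermann et al.~\cite{Ack} proved that the expected time is polynomial on correlated markets, and they constructed markets on which it is $2^{\Omega(n)}$. Hoffman, Moeller and Paturi~\cite{HMP} identified further classes with fast convergence. Rudov~\cite{Rudov} proved exponential lower bounds for a class of markets with a unique stable matching. His bounds allow the process to start close to that matching and to choose blocking pairs with a bounded bias. For random markets, simulations indicate slow convergence~\cite{Boudreau,Rudov}. To our knowledge, no superpolynomial lower bound has been proved for them, and no superexponential lower bound has been proved for any market.

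\paragraph{Structure of the paper.}
Section~\ref{sec:pre} describes the model, states the main result (Theorem~\ref{th:main}) and isolates the two properties of random markets that we use. The upper bounds are short and appear in Section~\ref{sec:upper}. Our main contribution, the lower bound, is proved in Section~\ref{sec:lower}.

\begin{table}[h]
\centering
\begin{tabular}{|l|c c|}
\hline
 & \ earlier lower bound\ \ & \ this paper\ \ \\ \hline
stability, worst market & $2^{\Omega(n)}$ & $n^{\Theta(n)}$\\
stability, random market & none superpolynomial & $n^{\Theta(n)}$\\
$\delta n^2$ blocking pairs, random market\ & none superpolynomial & $\min\{n,1/\delta\}^{\Theta(n)}$\\
\hline
\end{tabular}
\smallskip
\caption{Number of random better response steps}
\end{table}

Our lower bound argument resembles the way Cseh and Skutella~\cite{CS} account for a myopic step. They weigh the improvement of the proposer against the refusal it causes, using a potential with two components, the first of which overrules the second. They use this to steer a market towards stability. We use a two-component potential to show that a random process is pushed away from stability. In our second component, the losses of the abandoned partners outweigh the gains of the new couple, except in certain irregular matchings. In those, the first component decreases and overrules the second. The potentials themselves are different from theirs, and they decrease only in expectation, as in the drift method of Hajek~\cite{Hajek}. The upper bounds follow the familiar route from a deterministic path to a statement on random processes~\cite{RV,Ack,CS}.

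\section{Preliminaries}
\label{sec:pre}

\subsection{Scores and units}

As usual~\cite{Knuth,Pittel}, we generate a random market from $2n^2$ independent \emph{scores} $x(m,w)$ and $y(m,w)$, uniform in $(0,1)$. Man $m$ orders the women by $x(m,\cdot)$, woman $w$ orders the men by $y(\cdot,w)$, and smaller is better. Given a matching, the \emph{threshold} of a married agent is the score he or she gives to the partner. A single agent has threshold~1. A pair blocks if and only if both of its scores are below the respective thresholds. Logarithms are natural.

\begin{definition}[unit]
Each couple of a matching forms a \emph{unit}. The single men and the single women are paired up arbitrarily into \emph{empty units}. For each of the $n$ units $k$, let $x_k$ and $y_k$ be the thresholds of its man and its woman. The \emph{value} of the unit is $z_k=x_ky_k$. We write $X=\sum_k x_k$ and $Y=\sum_k y_k$.
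\end{definition}

Throughout the paper, a step marries the man of unit $i$ to the woman of unit~$j$. The new couple has scores $x^+<x_i$ and $y^+<y_j$, and value $z^+=x^+y^+$. If $i\ne j$, then the two units are replaced by the new couple and one empty unit. If $i=j$, then this unit was empty and it is replaced by the new couple.

\subsubsection*{Example for a step.}
Let the couples $m_1w_1$ and $m_2w_2$ have scores $(0.1,0.8)$ and $(0.5,0.2)$, and let the pair $m_2w_1$ have scores $(0.3,0.4)$. This pair blocks. When it marries, the values $0.08$ and $0.1$ are replaced by $0.12$ and~$1$. Both newlyweds gain, but both values go up.

\subsection{Random better response processes}

The classical process picks a blocking pair uniformly. Following Rudov~\cite{Rudov}, we allow a bounded bias, which may even depend on the history.

\begin{definition}[$\kappa$-random process]
Let $\kappa\ge1$. A sequence of better response steps is \emph{$\kappa$-random} if, conditioned on the past, each of the $B$ current blocking pairs is chosen with probability between $1/(\kappa B)$ and $\kappa/B$. We denote by $T_\delta$ the number of steps until at most $\delta n^2$ pairs block for the first time.
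\end{definition}

In particular, $T_0$ is the time needed to reach a stable matching.

\begin{theorem}
\label{th:main}
For all $\beta\in(0,1/2]$ and $\kappa\ge1$ there are $c,\delta_0>0$ such that a random market has the following property with probability tending to one. Let $0\le\delta\le\delta_0$ and $r=\min\{n,1/\delta\}$. Every $\kappa$-random process that starts with at least $\beta n$ single men satisfies
\[
\Pr[T_\delta>r^{cn}]\ge1-r^{-cn}\qquad\text{and}\qquad \E[T_\delta]\le r^{35n}.
\]
The same holds for an initial matching chosen independently of the preferences.
\end{theorem}

A market has at most $(n+1)^n$ matchings. Up to the constant in the exponent, the process is thus no faster than trying all of them.

\subsection{Typical markets}

The process revisits every pair many times, so the scores cannot be treated as fresh randomness in each step. We need estimates that hold for all matchings at once. For vectors $\alpha,\alpha'\in[0,1]^n$, indexed by the men and by the women, let $N(\alpha,\alpha')$ be the number of pairs with $x(m,w)<\alpha_m$ and $y(m,w)<\alpha'_w$. The sum of the entries of $\alpha$ is denoted by $|\alpha|$.

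\begin{definition}[typical market]
A market is \emph{typical} if both of the following hold.
\begin{description}
\item[(T1)] For all $\alpha,\alpha'\in[0,1]^n$,
\[
\tfrac12|\alpha||\alpha'|-6n\log n\ \le\ N(\alpha,\alpha')\ \le\ 2|\alpha||\alpha'|+6n\log n .
\]
\item[(T2)] For all $z\in[n^{-1.1},1]$, at most $6n^2z\log(e/z)$ pairs satisfy $x(m,w)\,y(m,w)\le z$.
\end{description}
\end{definition}

\begin{lemma}
\label{le:typical}
A random market is typical with probability tending to one.
\end{lemma}

\begin{proof}
A sum $N$ of independent indicators with mean $\nu$ satisfies $\E e^{N}\le e^{2\nu}$ and $\E e^{-N}\le e^{-\nu/2}$. Hence each of the events $N\ge2\nu+t$ and $N\le\nu/2-t$ has probability at most $e^{-t}$.

The mean of $N(\alpha,\alpha')$ is $|\alpha||\alpha'|$. We take $t=5n\log n$ and a union bound over the $O(n^{4n})$ pairs of vectors whose entries are multiples of $n^{-2}$. Rounding arbitrary vectors up or down to this grid changes $|\alpha||\alpha'|$ by at most~2. Since $N$ is monotone, (T1) follows.

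The count in (T2) has mean $\nu=n^2z\log(e/z)\ge n^{0.9}$. We take $t=\nu$ and a union bound over the $O(\log n)$ powers of two in $[n^{-1.1},1]$. Any other $z$ is rounded up to a power of two.\qed
\end{proof}

\section{Upper bounds}
\label{sec:upper}

Suppose that, whatever the history, the next $s$ steps reach a target with probability at least~$p$. Then the expected time to reach it is at most $s/p$. It therefore suffices to exhibit short paths. The first path increases the overlap with a fixed stable matching, an idea due to Diamantoudi et al.~\cite{DMX}. We include a proof because we need the linear length.

\begin{theorem}
\label{th:path}
In every market, at most $3n$ better response steps lead from any matching to a stable one. Hence every $\kappa$-random process has $\E[T_0]\le3n(\kappa n^2)^{3n}$.
\end{theorem}

\begin{proof}
Fix a stable matching $\mu^*$, which is necessarily perfect. A pair blocking the current matching $\mu$ is of \emph{type~I} if it belongs to $\mu^*$, and of \emph{type~II} otherwise. A step of type~I increases $|\mu\cap\mu^*|$ by one.

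We claim that $\mu$ is perfect if no pair of type~I blocks it. Let $M'$ be the set of men who strictly prefer $\mu^*$ to $\mu$, and $W'$ the set of women who strictly prefer $\mu$ to $\mu^*$. The assumption gives $\mu^*(M')\subseteq W'$, and the stability of $\mu^*$ gives $\mu(W')\subseteq M'$. Comparing sizes yields $\mu(W')=M'$. Thus all men in $M'$ are married, while a single man would belong to $M'$.

\textbf{First phase.} We perform steps of type~I for as long as possible.

\textbf{Second phase.} While $\mu$ is unstable, we perform a \emph{round}: one step along a pair $mw$ of type~II, followed by steps of type~I for as long as possible. Each round starts and ends with a perfect matching. As $mw$ does not block $\mu^*$, we may assume by symmetry that $m$ prefers $\mu^*(m)$ to $w$, and therefore to $\mu(m)$. The first step leaves exactly $m'=\mu(w)$ and $w'=\mu(m)$ single, so at least one step of type~I follows. The only pair of $\mu^*$ that the first step can destroy is $m'w$. If this happens, then $m'w'\notin\mu^*$, and at least two steps of type~I are needed to make the matching perfect.

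Each round thus increases $|\mu\cap\mu^*|$ by some $g\ge1$ and has at most $g+2\le3g$ steps. Since $|\mu\cap\mu^*|\le n$, the theorem follows.\qed
\end{proof}

\begin{theorem}
\label{th:approx}
For each $\kappa$ there is an $\eps_0>0$ such that in every typical market and for $n^{-1/10}\le\eps\le\eps_0$, every $\kappa$-random process has $\E[T_{\eps^2}]\le\eps^{-10n}$.
\end{theorem}

\begin{proof}
Let $s=\eps^2/6$, and suppose that more than $\eps^2n^2$ pairs block. Then (T1) gives $XY\ge2sn^2$, so $X,Y\ge2sn$. Hence at least $sn$ men and $sn$ women have threshold at least~$s$. By (T1), they form at least $s^4n^2/2-6n\log n\ge s^4n^2/3$ pairs with both scores below~$s$. All these pairs block, and one of them is chosen with probability at least $s^4/(3\kappa)\ge\eps^9$. Such a step increases the number of couples with both scores below~$s$, which can happen at most $n$ times in a row. Therefore $\E[T_{\eps^2}]\le n\eps^{-9n}\le\eps^{-10n}$.\qed
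\end{proof}

\section{The lower bound}
\label{sec:lower}

\begin{theorem}
\label{th:lower}
For all $\beta\in(0,1/2]$ and $\kappa\ge1$ there are $c,\eps_0>0$ such that the following holds in every typical market, for all $n^{-1/10}\le\eps\le\eps_0$. If a $\kappa$-random process starts with at least $\beta n$ units of value at least~$\eps$, then
\[
\Pr[T_{\eps^2}\le\eps^{-cn}]\le\eps^{cn}.
\]
\end{theorem}

The proof can be outlined as follows. By (T1), few pairs block only if almost all units have a small value. We measure progress towards such a matching by a potential $\Theta_2$ that rewards small values. A step consumes two units and creates only one couple, so $\Theta_2$ tends to fall. This can fail when a large share of the steps is made by agents who are already very satisfied. However, these agents abandon their partners, who then take over the activity. A second potential $\Theta_1$ records this effect. Finally, couples of extremely small value are rarely broken up, so we have to show separately that they do not accumulate.

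From now on the market is typical. Constants may depend on $\beta$ and $\kappa$ only. We take $\eps_0$ sufficiently small, which also makes $n\ge\eps^{-10}$ large. The notation $o(\cdot)$ refers to $\eps\to0$ and is uniform in $n$, in the matching and in the process. We set
\[
K=6\kappa,\qquad C=20K^2,\qquad \tau=(920K^2)^{-4},\qquad \rho=\eps^7,\qquad u=\eps^{1/20}.
\]
A matching is \emph{turbulent} if $XY\ge3\eps^2n^2$. In that case $X,Y\ge n^{0.8}$, and by (T1) the number $B$ of blocking pairs satisfies $XY/3<B\le3XY$. In particular, $B>\eps^2n^2$. Our goal is to show that the matching stays turbulent.

\subsection{Single steps and barriers}

Up to the factor $K$, a step picks the man and the woman independently, with probabilities proportional to their thresholds, and gives them uniform scores below these thresholds. The next lemma makes this precise.

\begin{lemma}
\label{le:step}
Consider a step from a turbulent matching. For each unit $k$, let $a_k,a'_k\in[0,1]$, $\alpha_k\in[0,x_k]$ and $\alpha'_k\in[0,y_k]$. Then
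\[
\frac IK-\rho\ \le\ \E\big[a_ia'_j\,\mathbf 1\{x^+<\alpha_i,\ y^+<\alpha'_j\}\big]\ \le\ KI+\rho,
\]
where $I=\frac1{XY}\big(\sum_k a_k\alpha_k\big)\big(\sum_k a'_k\alpha'_k\big)$.
\end{lemma}

\begin{proof}
Suppose first that all weights are 0 or~1. Apply (T1) to the vectors $(a_k\alpha_k)$ and $(a'_k\alpha'_k)$. Every pair counted there blocks, and is chosen with probability between $1/(3\kappa XY)$ and $3\kappa/(XY)$. The additive error is at most $6\kappa\log n/(\eps^2n)\le\rho$. The general case follows by writing $a_k=\int_0^1\mathbf 1\{a_k>t\}\,dt$, and likewise for $a'_k$.\qed
\end{proof}

For a function $Z$ on matchings, $Z^+$ is its value after the step, and $\Delta Z=Z^+-Z$. The \emph{growth} of a positive function is $\gr(Z)=\E[Z^+/Z]-1$, conditioned on the past. For weights $\omega_s\ge0$ with sum one, the inequality of arithmetic and geometric means gives
\begin{equation}
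\label{eq:mix}
\gr\Big(\prod_s Z_s^{\omega_s}\Big)\le\sum_s\omega_s\gr(Z_s).
\end{equation}
We denote the matchings of the process by $\mu_0,\mu_1,\dots$

\begin{lemma}
\label{le:barrier}
Let $\mathcal S$ be a set of unstable matchings and $Z$ a positive function that increases by a factor of at most $n$ in any step. Suppose that $Z(\mu_0)\le a<b$, and that $\gr(Z)\le0$ at every matching in $\mathcal S$ with $Z>a$. Then, with probability at least $1-Tna/b$, there is no $t\le T$ with $\mu_0,\dots,\mu_{t-1}\in\mathcal S$ and $Z(\mu_t)\ge b$.
\end{lemma}

\begin{proof}
Fix $s$ and condition on a history with $Z(\mu_{s-1})\le a$. Follow $Z$ from time $s$ on, and stop as soon as the matching is outside $\mathcal S$ or has $Z\le a$. This is a nonnegative supermartingale with initial value at most $na$. It reaches $b$ with probability at most $na/b$. If a time $t$ as in the statement exists, then this happens for the largest $s\le t$ with $Z(\mu_{s-1})\le a$. A union bound over $1\le s\le T$ completes the proof.\qed
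\end{proof}

\subsection{First component: restoring regularity}

Let $D$ be the sum of all $x_k$ that are smaller than $u$, and $D'$ the sum of all $y_k$ that are smaller than~$u$.

\begin{definition}[regular matching]
A matching is \emph{regular} if $X\le2CY$, $Y\le2CX$, $D\le\tau X$ and $D'\le\tau Y$.
\end{definition}

\begin{lemma}
\label{le:first}
There are a constant $c_1>0$ and a function $\Theta_1$ with $0\le\log\Theta_1\le O(n)$ and $\Theta_1^+\le e\,\Theta_1$ such that $\gr(\Theta_1)\le o(\eps)$ at every turbulent matching, and $\gr(\Theta_1)\le-c_1$ at every turbulent matching that is not regular.
\end{lemma}

\begin{proof}
We define a constant number of test functions that detect irregularity, and show that they tend to decrease while they are positive. All expectations are taken at a turbulent matching.

\textbf{Balance of the two sides.} The \emph{balance tests} are $Y-CX$ and $X-CY$. Suppose that $Y>CX$. In every step, $|\Delta X|,|\Delta Y|\le1$ and
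\[
\Delta X=(x^+-x_i)+(1-x_j)\ \ge\ x^+/x_i-x_j .
\]
By Lemma~\ref{le:step}, $x^+/x_i<1/(2K)$ has probability at most $1/2+\rho$, so $\E[x^+/x_i]\ge1/(5K)$. The same lemma gives $\E[x_j]\le KX/Y+\rho\le1/(10K)$. Hence
\begin{equation}
\label{eq:balance}
\E[\Delta(Y-CX)]\le1-\frac{C}{10K}\le-1 .
\end{equation}
The other test is symmetric. We call a matching \emph{balanced} if both balance tests are at most $\sqrt n$. A balanced turbulent matching satisfies $X\le2CY$ and $Y\le2CX$.

\textbf{Satisfied agents.} Let $h=1/(8K^2C)$ and $R=\lceil5C/(h\tau)\rceil$. We may assume $u\le2^{-R}$. For $v\in\{2^{-1},\dots,2^{-R}\}$, let $N_v$ be the number of women with threshold at least~$v$. The \emph{scale tests} are the $R$ functions
\[
V_v=hD/v-N_v
\]
and their $R$ counterparts with the two sides exchanged.

Suppose that the matching is balanced and $V_v>0$. Let $Q=\sum_{k:\,y_k<v}x_k$. Since $N_v<hD/v$, we have
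\[
Q\ge D-uN_v\ge D/2\qquad\text{and}\qquad X\le Q+N_v\le2Q/v .
\]
A step changes $N_v$ by $\mathbf 1\{y_i<v\}-\mathbf 1\{y^+<v\le y_j\}$. By Lemma~\ref{le:step}, the first event has probability at least $Q/(KX)-\rho$. The second has probability at most
\[
\frac{KvN_v}{Y}+\rho\ \le\ \frac{4KCh\,Q}{X}+\rho\ =\ \frac{Q}{2KX}+\rho .
\]
As $|\Delta D|\le2u=o(1)$, we conclude that
\begin{equation}
\label{eq:scale}
\E[\Delta V_v]\le-\frac{v}{4K}+o(1)\le-c_0,\qquad\text{where } c_0=\frac{2^{-R}}{5K}.
\end{equation}

If all tests are at most $\sqrt n$, then the matching is regular. Indeed, a woman with threshold $y$ contributes at most $2y$ to $\sum_v vN_v$. Summing $hD\le vN_v+v\sqrt n$ over all $v$ therefore gives $RhD\le2Y+\sqrt n\le5CX$. Thus $D\le\tau X$, and symmetrically $D'\le\tau Y$.

\textbf{Combining the tests.} Every test $V$ satisfies $V\le O(n)$ and $|\Delta V|\le C+1$. Put $b=c_0/(2(C+1)^2)$ and $Z_V=1+e^{b(V-\sqrt n)}$. Then $Z_V^+\le eZ_V$ and
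\[
\gr(Z_V)=(1-1/Z_V)\big(\E[e^{b\Delta V}]-1\big).
\]
This is always at most~2, and it is at most $2e^{-b\sqrt n}=o(\eps)$ if $V\le0$. If $\E[\Delta V]\le-c_0$, then the second factor is at most $-bc_0/2$, because $e^t\le1+t+t^2$ for $|t|\le1$. In that case $\gr(Z_V)\le0$, and even $\gr(Z_V)\le-bc_0/4$ if $V\ge\sqrt n$.

Let $Z_1$ and $Z_2$ be the geometric means of the $Z_V$ over the balance tests and over the scale tests, respectively. By \eqref{eq:mix}, \eqref{eq:balance} and \eqref{eq:scale}, the following upper bounds hold for some constant $c'\in(0,1)$.
\begin{center}
\begin{tabular}{|l|c c|}
\hline
 & \ $\gr(Z_1)$\ \ & \ $\gr(Z_2)$\ \ \\ \hline
not balanced & $-c'$ & $2$\\
balanced, some scale test exceeds $\sqrt n$\ & $o(\eps)$ & $-c'$\\
all tests are at most $\sqrt n$ & $o(\eps)$ & $o(\eps)$\\
\hline
\end{tabular}
\end{center}
The matchings of the last row are regular. By \eqref{eq:mix}, the function $\Theta_1=Z_1^{1-c'/8}Z_2^{c'/8}$ has the required properties.\qed
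\end{proof}

\subsection{Second component: improvements against refusals}

Let $\Lambda$ be the set of powers of two in $[\eps^{7/4},\eps^{3/2}]$. Its size tends to infinity as $\eps\to0$. For $\lambda\in\Lambda$, define
\[
G_\lambda(z)=\Big(\frac{\lambda}{\max\{z,\eps^2\}}\Big)^{3/4}\qquad\text{and}\qquad \Pi_\lambda=\prod_k\big(1+G_\lambda(z_k)\big).
\]
Our second component $\Theta_2$ is the geometric mean of the $\Pi_\lambda$. Equivalently, $\log\Theta_2=\sum_k\varphi(z_k)$, where $\varphi(z)$ is the average of $\log(1+G_\lambda(z))$ over $\Lambda$. The function $\varphi$ is nonincreasing, and we denote its maximum $\varphi(\eps^2)$ by~$P$. Note that
\begin{equation}
\label{eq:range}
G_\lambda(z)\le\eps^{-3/8},\qquad G_\lambda(1)\le\eps^{9/8},\qquad P\ge\tfrac3{16}\log(1/\eps).
\end{equation}
Units of value at most $\eps^2$ are called \emph{deep}. The set of all other units is~$J$.

\begin{lemma}
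\label{le:second}
At every turbulent matching, $\gr(\Theta_2)\le o(1)$. If the matching is also regular and $\sum_{k\in J}\varphi(z_k)\ge\beta nP/4$, then $\gr(\Theta_2)\le-c_2\eps$ for a constant $c_2>0$.
\end{lemma}

\begin{proof}
Fix $\lambda$ and write $G=G_\lambda$. Put $g_k=G(z_k)$ for $k\in J$ and $g_k=0$ for deep units, and let $f_k=1+g_k$. Both for $i\ne j$ and for $i=j$,
\begin{equation}
\label{eq:ratio}
\frac{\Pi_\lambda^+}{\Pi_\lambda}=\frac{(1+G(1))(1+G(z^+))}{(1+G(z_i))(1+G(z_j))}
\le(1+G(1))\,\frac{1+\mathbf 1\{i,j\in J\}\,G(z^+)}{f_if_j}.
\end{equation}
For the inequality, observe that $G(z^+)\le G(z_k)$ for every deep unit~$k$.

\textbf{Loss from the dissolved units.} Let $\bar x_k=x_k/X$ and $\bar y_k=y_k/Y$, and set
\[
p=\sum_k\bar x_k\frac{g_k}{f_k},\qquad q=\sum_k\bar y_k\frac{g_k}{f_k}.
\]
Since $1-1/(f_if_j)\ge\frac12(g_i/f_i+g_j/f_j)$, Lemma~\ref{le:step} yields
\begin{equation}
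\label{eq:loss}
\E\Big[\frac1{f_if_j}\Big]\le1-\frac{p+q}{2K}+\rho .
\end{equation}

\textbf{Gain from the new couple.} Let $s$ and $t$ range over the powers of two in $(\eps^2/2,1]$. Then
\[
G(z^+)\le\sum_{s,t}G(st/4)\,\mathbf 1\{x^+<s,\ y^+<t\}.
\]
To see this, take the smallest $s>x^+$ and the smallest $t>y^+$. Either $z^+\ge st/4$, or $st\le\eps^2$ and $G(st/4)$ is the maximum of~$G$.

We apply Lemma~\ref{le:step} to each term, with weights $\mathbf 1\{k\in J\}/f_k$ and with $\alpha_k=\min\{s,x_k\}$, $\alpha'_k=\min\{t,y_k\}$. The additive errors sum up to $O(\rho\,\eps^{-3/8}\log^2(1/\eps))=o(\eps)$. For the main terms we use $G(st/4)\le(4\lambda/(st))^{3/4}$, and the bound $\sum_s s^{-3/4}\min\{s,x\}\le9x^{1/4}$ obtained from two geometric series. As $81\cdot4^{3/4}<230$, this gives
\begin{equation}
\label{eq:gain}
\E\Big[\frac{\mathbf 1\{i,j\in J\}\,G(z^+)}{f_if_j}\Big]\le230K\,A_\lambda A'_\lambda+o(\eps),
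\end{equation}
where
\begin{equation}
\label{eq:A}
A_\lambda=\frac{\lambda^{3/8}}{X^{5/8}Y^{3/8}}\sum_{k\in J}\frac{x_k^{1/4}}{f_k}
=\sum_{k\in J}\frac{\sqrt{g_k}}{f_k}\,\bar x_k^{5/8}\,\bar y_k^{3/8}
\end{equation}
and $A'_\lambda$ is defined with the two sides exchanged. The second equality holds because $\lambda^{3/8}=\sqrt{g_k}\,(x_ky_k)^{3/8}$ for $k\in J$. H\"older's inequality gives $\sum_k\bar x_k^{5/8}\bar y_k^{3/8}\le1$, so $A_\lambda,A'_\lambda\le1$. Combining \eqref{eq:range}--\eqref{eq:gain}, we arrive at
\begin{equation}
\label{eq:growth}
\gr(\Pi_\lambda)\le-\frac{p+q}{2K}+230K\,A_\lambda A'_\lambda+o(\eps).
\end{equation}

\textbf{Arbitrary matchings.} We have $\sqrt{g_k}/f_k\le\min\{g_k^{1/2},g_k^{-1/2}\}$, and doubling $\lambda$ multiplies $g_k^{1/2}$ by $2^{3/8}$. For fixed $k\in J$, the sum of $\sqrt{g_k}/f_k$ over all $\lambda$ is therefore at most $2/(1-2^{-3/8})<9$. Hence $\sum_\lambda A_\lambda\le9$. Averaging \eqref{eq:growth} over $\Lambda$ and using \eqref{eq:mix}, we obtain $\gr(\Theta_2)\le O(1/|\Lambda|)+o(\eps)=o(1)$.

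\textbf{Regular matchings.} We split the sum \eqref{eq:A}. By H\"older's inequality with exponents $2$, $8$ and $8/3$, the units with $x_k<u$ contribute at most
\[
\Big(\sum_k\bar x_k\frac{g_k}{f_k^2}\Big)^{1/2}\Big(\frac DX\Big)^{1/8}\Big(\sum_k\bar y_k\Big)^{3/8}\le\tau^{1/8}\sqrt p .
\]
The other units satisfy $x_k^{1/4}\le x_k/u$, so they contribute at most $\lambda^{3/8}(X/Y)^{3/8}/u\le2C\eps^{9/16-1/20}=o(\sqrt\eps)$. The same argument applies to $A'_\lambda$. Thus
\[
A_\lambda A'_\lambda\le\tfrac12\big(A_\lambda^2+A_\lambda'^{\,2}\big)\le\tau^{1/4}(p+q)+o(\eps).
\]
By the choice of $\tau$, \eqref{eq:growth} becomes $\gr(\Pi_\lambda)\le-(p+q)/(4K)+o(\eps)$.

It remains to bound $p+q$ from below. Every $k\in J$ satisfies $\bar x_k+\bar y_k\ge2\sqrt{z_k}/n\ge2\eps/n$. Moreover, $\log f_k\le g_k$ and \eqref{eq:range} imply
\[
\frac{g_k}{f_k}\ge\frac{\log f_k}{1+\log f_k}\ge\frac{\log f_k}{\log(1/\eps)} .
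\]
The average of $p+q$ over $\Lambda$ is therefore at least
\[
\frac{2\eps}{n\log(1/\eps)}\sum_{k\in J}\varphi(z_k)\ \ge\ \frac{3\beta\eps}{32},
\]
and \eqref{eq:mix} completes the proof.\qed
\end{proof}

\subsection{Deep units and the safe region}

Lemma~\ref{le:second} is only useful while deep units do not account for the whole potential. We control their number on a sequence of levels. Let $\sigma=\beta/64$ and $\bar z=\eps^{2-2\sigma}$. For $l\ge0$, define
\[
\theta_l=\eps^{\sigma(3/2)^l},\qquad \zeta_l=\bar z\,\theta_l^2,\qquad d_l=\frac{\beta}{24}\Big(\frac23\Big)^l,\qquad b_l=(1-\beta+6d_l)n .
\]
Let $H_l$ be the number of units of value at most $\zeta_l$. Since $\zeta_0=\eps^2$, the deep units are counted by $H_0$. Note that $b_0=(1-3\beta/4)n$ and $b_l-b_{l+1}=2d_ln$. Finally, let $L\ge1$ be the first index with $\zeta_L\le n^{-1.1}$.

\begin{definition}[safe matching]
A matching is \emph{safe} if at least $\beta n/8$ units have value greater than $\bar z$, and $H_l\le b_l$ for all $l<L$.
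\end{definition}

By the Cauchy--Schwarz inequality, a safe matching satisfies
\begin{equation}
\label{eq:safe}
\sqrt{XY}\ \ge\ \sum_k\sqrt{z_k}\ \ge\ \frac{\beta n}8\sqrt{\bar z}.
\end{equation}
As $\eps^2=o(\bar z)$, every safe matching is turbulent.

\begin{lemma}
\label{le:deep}
Let $l<L$. At every safe matching with $H_l>b_l-d_ln$, the function $\theta_l^{-H_l/4}$ has growth at most zero.
\end{lemma}

\begin{proof}
By definition, both $1/d_l$ and $\log(e/\zeta_l)$ are $O(\log(1/\theta_l))$. For all indices below $L$ we have $\theta_l\ge\sqrt{\zeta_l}>n^{-0.55}$. Hence $d_0,\dots,d_L$ are all $\Omega(1/\log n)$. By (T2), every matching satisfies $H_L=O(n^{0.9}\log n)$, which is less than $b_L$. So $H_{l+1}\le b_{l+1}$ also holds if $l+1=L$. It follows that the set $I$ of units with value in $(\zeta_{l+1},\zeta_l]$ has at least $d_ln$ elements.

Let $B^-$ be the number of blocking pairs that involve an agent of a unit in~$I$. Let $X_I$ and $Y_I$ be the sums of $x_k$ and of $y_k$ over $I$. Using the Cauchy--Schwarz inequality and \eqref{eq:safe}, we get
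\[
\max\{X_IY,\,XY_I\}\ \ge\ \sqrt{X_IY_I}\sqrt{XY}\ \ge\ \frac\beta8\,d_l\,n^2\,\bar z\,\theta_l^{3/2}.
\]
Here $\bar z\theta_l^{3/2}=\zeta_l^{3/4}\bar z^{1/4}\ge n^{-0.875}$, so the right-hand side is of larger order than $n\log n$. Therefore (T1) gives $B^-\ge\frac{\beta}{32}d_ln^2\bar z\theta_l^{3/2}$.

Let $B^+$ be the number of blocking pairs that would form a couple of value at most $\zeta_l$. By (T2), $B^+\le6n^2\bar z\theta_l^2\log(e/\zeta_l)$. Since $\theta_l\le\eps^\sigma$ is small, we obtain $B^+\le\theta_l^{1/3}B^-$.

Only the pairs counted by $B^+$ can increase $H_l$, and they increase it by at most one. At least $B^--B^+$ pairs decrease it. The growth is thus at most
\[
\frac1B\Big(\kappa\,\theta_l^{-1/4}B^+-\frac{B^--B^+}{2\kappa}\Big),
\]
which is negative for small $\eps$.\qed
\end{proof}

We can now put the parts together.

\begin{proof}[of Theorem~\ref{th:lower}]
The initial matching has $\beta n$ units of value at least $\eps>\bar z$. So it is safe, and it satisfies $H_l\le(1-\beta)n\le b_l-d_ln$ for all~$l$. Safe matchings have more than $\eps^2n^2$ blocking pairs. It therefore suffices to bound the probability that an unsafe matching appears within $T$ steps. We apply Lemma~\ref{le:barrier} to the set $\mathcal S$ of safe matchings, distinguishing the two ways in which the first unsafe matching can fail.

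\textbf{Too many deep units.} Suppose it has $H_l>b_l$ for some $l<L$. A step multiplies $\theta_l^{-H_l/4}$ by at most~$n$. By Lemmas~\ref{le:barrier} and~\ref{le:deep}, the probability of this outcome is at most
\[
Tn\,\theta_l^{d_ln/4}=Tn\,\eps^{\sigma\beta n/96}
\]
for each~$l$.

\textbf{Too few units of large value.} Suppose it has fewer than $\beta n/8$ units of value greater than $\bar z$. We use $\Theta=\sqrt{\Theta_1\Theta_2}$, with the bounds $a$ and $b$ given by
\[
2\log a=(1-3\beta/8)\,nP,\qquad 2\log b=(1-\beta/4)\,nP .
\]
By \eqref{eq:range}, $\varphi(\bar z)\ge P-\frac32\sigma\log(1/\eps)\ge(1-\beta/8)P$. The unsafe matching thus has $\log\Theta_2\ge(1-\beta/8)^2nP$, and so $\Theta\ge b$.

We check the assumptions of Lemma~\ref{le:barrier}. By Lemma~\ref{le:first}, \eqref{eq:range} and \eqref{eq:ratio}, a step multiplies $\Theta$ by at most~$n$. Since $\varphi(\eps)\le\log2$ and $P\to\infty$, the initial matching satisfies
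\[
2\log\Theta\le(1-\beta)nP+O(n)\le2\log a .
\]
Now consider a safe matching with $\Theta>a$. As $\log\Theta_1=O(n)$, it has $\log\Theta_2\ge(1-\beta/2)nP$. Deep units contribute at most $b_0P=(1-3\beta/4)nP$, so the units in $J$ contribute at least $\beta nP/4$. By \eqref{eq:mix} and Lemmas~\ref{le:first} and~\ref{le:second},
\[
2\gr(\Theta)\le
\begin{cases}
o(\eps)-c_2\eps & \text{if the matching is regular,}\\
-c_1+o(1) & \text{otherwise.}
\end{cases}
\]
Both bounds are negative. Hence this outcome has probability at most $Tn\,e^{-\beta nP/16}\le Tn\,\eps^{3\beta n/256}$.

Since $L=O(\log\log n)$, the total probability is at most $Tn^2\eps^{\sigma\beta n/96}$. For $c=\sigma\beta/300$ and $T=\eps^{-cn}$, this is at most $\eps^{cn}$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:main}]
By Lemma~\ref{le:typical} we may assume that the market is typical. Let $\eps_0\le1/100$ be small enough for Theorems~\ref{th:approx} and~\ref{th:lower}, set $\delta_0=\eps_0^2$, and let $n$ be large. Empty units have value~1, so $\beta n$ single men provide the start required in Theorem~\ref{th:lower}. In a matching chosen independently of the preferences, the units have independent values, each of which is at least $1/100$ with probability more than~$0.9$. With probability tending to one, such a matching qualifies as well.

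Take $\eps=\max\{\sqrt\delta,n^{-1/10}\}$. Then $T_\delta\ge T_{\eps^2}$ and $1/\eps\ge r^{1/10}$. The lower bound follows from Theorem~\ref{th:lower}, with its constant $c$ divided by ten. If $\delta\ge n^{-1/5}$, then Theorem~\ref{th:approx} gives $\E[T_\delta]\le r^{5n}$. Otherwise $r>n^{1/5}$, and Theorem~\ref{th:path} gives $\E[T_\delta]\le\E[T_0]\le n^{7n}\le r^{35n}$.\qed
\end{proof}

\section*{Conclusion and open questions}

We determined the convergence time of random better response dynamics in random marriage markets, up to a constant factor in the exponent. Although a stable matching is never more than $3n$ steps away, the process needs $n^{\Theta(n)}$ steps to find one. In this sense almost every market is a worst case. Even bringing the fraction of blocking pairs below a small constant takes exponential time.

Our constants are far apart, and we have not tried to optimize them. We conjecture that the uniform process, started from the empty matching of a random market, takes $n^{(1/2+o(1))n}$ steps. It is also open whether dissolving a single couple of a stable matching already leads to the same delay. Finally, our theorems do not cover best response dynamics. From the empty matching these coincide with the Gale-Shapley algorithm, and it would be interesting to know their convergence time from a random matching.

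\end{document}
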